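\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}{\noindent{\it Proof of claim.} }{\strut\hfill$\lozenge$\par\medskip}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\unvd}{unvd}
\DeclareMathOperator{\Var}{Var}
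\DeclareMathOperator{\Cov}{Cov}

\title{Optimal exponents for blow-ups and extensions\\ of trees in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unavoidability of an acyclic digraph is the least $N$ such that all tournaments of order $N$ contain it. For an oriented tree $F$ of large order $n$, Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta, and Rambaud bounded the unavoidability of the $k$-blow-up of $F$ by $2^{10+18k}kn$, and that of any acyclic digraph obtained by adding $k$ vertices to $F$ by $2^{O(k^2)}n$. We improve these bounds to $O(2^kk^2n)$ and $2^{k+o(k)}n$. In both cases the base $2$ is optimal, and the second bound proves one of their conjectures.

We also disprove two of their other conjectures: adding a single vertex to an acyclic digraph can multiply its unavoidability by an arbitrarily large factor, even if the original digraph has unavoidability at most $30$ times its order.
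\end{abstract}

\sloppy

\section{Introduction}

The {\bf unavoidability} $\unvd(D)$ of an acyclic digraph $D$, also called its oriented Ramsey number, is the least $N$ such that $D$ is a subdigraph of every tournament of order $N$. A family of acyclic digraphs is {\bf linearly unavoidable} if $\unvd(D)/|V(D)|$ is bounded on it.

Oriented trees form such a family, by a theorem of H\"aggkvist and Thomason~\cite{HT}. Sumner conjectured that trees of order $n\geq2$ have unavoidability at most $2n-2$, and K\"uhn, Mycroft, and Osthus~\cite{KMO} confirmed this for large $n$. The best bound valid for all $n$ is $\lceil(18n-23)/7\rceil$, due to Ai and Lian~\cite{AL}. An earlier one is enough for us.

\begin{theorem}[El Sahili~\cite{ES}]\label{thm:ES}
Every oriented tree of order $n\geq2$ has unavoidability at most $3n-3$.
\end{theorem}

Sparsity alone does not suffice: Fox, He, and Wigderson~\cite{FHW} found families of bounded degree that are not linearly unavoidable. Positive results are known for powers of directed paths (Dragani\'c \textit{et al.}~\cite{Dra}) and, more generally, for digraphs of bounded degree and bounded graded bandwidth (Brada\v{c}, Morawski, Sudakov, and Wigderson~\cite{BMSW}).

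Aboulker \textit{et al.}~\cite{source} studied two operations. The {\bf $k$-blow-up} $F[k]$ of a digraph $F$ has an independent set $U_x$ of size $k$ for each vertex $x$, and all arcs from $U_x$ to $U_y$ for each arc $xy$. A {\bf $k$-extension} of $F$ is an acyclic digraph from which $F$ is obtained by deleting $k$ vertices. For an oriented tree $F$ of order $n$, they proved that $\unvd(F[k])\leq2^{10+18k}kn$ and, for large $n$, that every $k$-extension of $F$ has unavoidability at most $2\cdot3^{(k+1)(2k+1)}n$. For the $k$-blow-up of a directed path, the results of~\cite{BMSW} give $2^{4k+o(k)}n$. The following questions were left open.

\begin{problem}[\cite{source}]\label{pb}
(a) For which $C$ is $\unvd(F[k])\leq C^kkn$ for all oriented trees $F$ of large order $n$?
(b) What is the least $f(k)$ such that all $k$-extensions of oriented forests of order $n$ have unavoidability at most $2^{f(k)}n$?
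\end{problem}

\begin{conjecture}[\cite{source}]\label{conj:tree}
For some constant $C$, all $k$-extensions of oriented trees of order $n\geq2$ have unavoidability at most $C^k(2n-2)$.
\end{conjecture}

\begin{conjecture}[\cite{source}]\label{conj:family}
For each $k$, the $k$-extensions of the members of a linearly unavoidable family form a linearly unavoidable family.
\end{conjecture}

\begin{conjecture}[\cite{source}]\label{conj:vertex}
The ratio $\unvd(D)/\unvd(D-v)$ is bounded over all acyclic digraphs $D$ and vertices $v$ of $D$.
\end{conjecture}

Lower bounds for Problem~\ref{pb} come from a calculation in~\cite{source}. For fixed $k$, with high probability every $k$-set in a random tournament of order $N$ has $(2^{-k}+o(1))N$ common out-neighbours. Hence the $k$-blow-up of the out-star of order $n$ has unavoidability at least $(2^k-o(1))kn$. Similarly, adding $k$ vertices that dominate a forest of order $n$ gives unavoidability at least $(2^k-o(1))n$.

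\subsection*{Our results}

We show that the base $2$ in both lower bounds is correct. The {\bf radius} of an oriented tree is that of its underlying tree.

\begin{theorem}\label{thm:blowup}
Let $F$ be an oriented tree of order $n$ and radius $h$, and let $k\geq1$.
\begin{enumerate}
\item[(i)] $\unvd(F[k])\leq C\cdot2^kk(n+kh)$ for an absolute constant $C$. In particular, $\unvd(F[k])=O(2^kk^2n)$.
\item[(ii)] If $k$ is fixed, $n\to\infty$, and $h=o(n/\log n)$, then $\unvd(F[k])\leq(2^k+o(1))kn$.
\end{enumerate}
\end{theorem}

Thus, as $k\to\infty$, the threshold in Problem~\ref{pb}(a) is $C=2$. Stars show that the constant in (ii) is exact, and that for large $n$ the bound (i) is tight up to a constant factor on the class of trees with $h\leq n/k$.

\begin{theorem}\label{thm:extension}
For every $\gamma>0$ there is $k_0$ such that, for all $k\geq k_0$ and $n\geq1$, every $k$-extension of an oriented forest of order $n$ has unavoidability at most $2^{(1+\gamma)k}n$.
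\end{theorem}

So $f(k)=(1+o(1))k$ in Problem~\ref{pb}(b). On the way we prove the bound $4^k(3n+1)$ for all $k$ and $n$, which gives Conjecture~\ref{conj:tree} with $C=14$. For arcless forests we obtain the asymptotically sharp bound $2^kn$ (Proposition~\ref{prop:explicit}).

In contrast, Conjectures~\ref{conj:family} and~\ref{conj:vertex} are false.

\begin{theorem}\label{thm:counter}
For every $C$ there are an acyclic digraph $H$ and a $1$-extension $D$ of $H$ such that $\unvd(H)\leq30|V(H)|$ and $\unvd(D)>C|V(D)|$.
\end{theorem}

The undirected analogue of Conjecture~\ref{conj:vertex} was disproved by Wigderson~\cite{Wig}. His example is based on the Tur\'an colouring, and ours is of a different kind.

Theorems~\ref{thm:blowup}, \ref{thm:extension}, and~\ref{thm:counter} are proved in Sections~\ref{sec:blowup}, \ref{sec:extension}, and~\ref{sec:counter}. Our results do not decide the conjecture of~\cite{source} that blow-ups preserve linear unavoidability for families of bounded maximum average degree. They also leave a factor $k$ in Theorem~\ref{thm:blowup} for trees of large radius, and a factor $2^{o(k)}$ in Theorem~\ref{thm:extension}.

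\begin{problem}
Over all oriented trees of order $n$, is the unavoidability of $k$-blow-ups $O(2^kkn)$, and that of $k$-extensions $O(2^kn)$?
\end{problem}

\section{Preliminaries}

We write $x\to y$ if $xy$ is an arc, and $T\ind{X}$ for the subtournament induced by $X$. We use Chernoff's bound in the following form. If $Z$ is a sum of independent $\{0,1\}$-valued variables, $\E Z\leq\sigma$, and $0\leq a\leq1$, then each of the events $Z\geq\E Z+a\sigma$ and $Z\leq\E Z-a\sigma$ has probability at most $\e^{-a^2\sigma/3}$.

\subsection{Transitive sequences}

Let $T$ be a tournament of order $N$. Let $\cT_s$ be the set of sequences $v=(v_1,\dots,v_s)$ with $v_i\to v_j$ for all $i<j$, and let $t_s=|\cT_s|$, with $t_0=1$. For $0\leq i\leq s$, the {\bf gap} $X_i(v)$ is the set of vertices that are dominated by $v_1,\dots,v_i$ and dominate $v_{i+1},\dots,v_s$. Inserting a vertex or an arc in the $i$-th gap shows that
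\begin{equation}\label{eq:gaps}
\sum_{v\in\cT_s}|X_i(v)|=t_{s+1}\qquad\text{and}\qquad\sum_{v\in\cT_s}\binom{|X_i(v)|}{2}=t_{s+2}.
\end{equation}
The next lemma is a tournament version of the Moon--Moser inequality~\cite{MM}.

\begin{lemma}\label{lem:ratio}
If $s\geq1$, $r>0$, and $N\geq2^{s-1}(r+1)-1$, then $t_s\geq rt_{s-1}>0$.
\end{lemma}
\begin{proof}
The case $s=1$ is trivial. For $s\geq2$, induction gives $t_{s-1}\geq(2r+1)t_{s-2}>0$. By~\eqref{eq:gaps} and convexity, $t_s\geq\frac12t_{s-1}(t_{s-1}/t_{s-2}-1)\geq rt_{s-1}$.
\end{proof}

Recall that, for an integer $m\geq1$, a tournament has at most $2m-1$ vertices of in-degree less than $m$, and likewise for out-degrees.

\begin{lemma}\label{lem:smallgap}
For integers $s,m\geq1$ and $0\leq i\leq s$, at most $(2m-1)t_{s-1}$ sequences $v\in\cT_s$ satisfy $|X_i(v)|<m$.
\end{lemma}
\begin{proof}
If $i<s$, let $w$ be obtained from $v$ by deleting $v_{i+1}$. Then $X_i(v)$ is the in-neighbourhood of $v_{i+1}$ in $T\ind{X_i(w)}$, so each $w$ arises at most $2m-1$ times. If $i=s$, delete $v_s$ and use out-degrees.
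\end{proof}

\subsection{A minimax lemma}

The following is a version with capacities of the optimal strategy in the tournament game~\cite{FR,LLL}. For a function $w$ on $V(T)$, we write $w(X)=\sum_{x\in X}w(x)$.

\begin{lemma}\label{lem:minimax}
Let $u\colon V(T)\to[0,1]$ and $0<\sigma\leq u(V(T))$. There is a function $w$ with $0\leq w\leq u$ and $w(V(T))=\sigma$ such that $w(N^+(x))\geq w(N^-(x))$ whenever $w(x)<u(x)$.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the polytope defined by $0\leq w\leq u$ and $w(V(T))=\sigma$. Put $e_w(x)=w(N^+(x))-w(N^-(x))$. The bilinear form $\beta(w',w)=\sum_xw'(x)e_w(x)$ is skew-symmetric. By the minimax theorem, some $w\in\mathcal P$ satisfies $\beta(w',w)\geq0$ for all $w'\in\mathcal P$. As $\beta(w,w)=0$, some $y$ has $w(y)>0$ and $e_w(y)\geq0$. If $w(x)<u(x)$ and $e_w(x)<0$, then moving a little weight from $y$ to $x$ gives $w'\in\mathcal P$ with $\beta(w',w)<0$, a contradiction.
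\end{proof}

\subsection{A two-sided K\H{o}v\'ari--S\'os--Tur\'an lemma}

A {\bf layer} is a pair $W=(W^-,W^+)$ of disjoint vertex sets. A set $U$ of vertices is {\bf $p$-attached} to $W$ if it has at least $p|W^-|$ common in-neighbours in $W^-$ and at least $p|W^+|$ common out-neighbours in $W^+$. We use the same term for single vertices. As in~\cite{source,Dra}, we find complete bipartite subdigraphs by convexity, but we treat both directions at once.

\begin{lemma}\label{lem:KST}
For every $\epsilon\in(0,1)$ there is $c=c(\epsilon)\geq1$ such that the following holds for $k\geq1$ and $\frac14\leq p\leq1$. If $W^-,W^+\neq\emptyset$ and $A$ is a set of at least $ck^2$ vertices, each $p$-attached to $W$, then some $k$-subset of $A$ is $(1-\epsilon)p^k$-attached to $W$.
\end{lemma}
\begin{proof}
Let $t=\lceil3/\epsilon\rceil$, $c=2\cdot16^t$, and $z_0=4^tk^2$. Extend $\binom zk$ to real $z$, with value $0$ for $z\leq k-1$; this function is convex and non-decreasing. For $z\geq z_0$ we have $p^tz\geq k^2$, so $\binom{p^tz}k\geq\frac12(p^tz)^k/k!$. Hence, for all $z\geq0$,
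\begin{equation}\label{eq:binom}
\binom{p^tz}k\geq\frac12p^{tk}\left(\binom zk-\binom{z_0}k\right).
\end{equation}
For a $k$-set $U\subseteq A$, let $d^-(U)$ be the proportion of $W^-$ that dominates $U$, and $d^+(U)$ the proportion of $W^+$ dominated by $U$. Put $\Sigma^\pm=\sum_Ud^\pm(U)^t$ and $\Sigma=\sum_Ud^-(U)^td^+(U)^t$.

Let $A'$ be the common out-neighbourhood in $A$ of $t$ independent uniform vertices of $W^-$. Let $A''$ be the common in-neighbourhood in $A'$ of $t$ independent uniform vertices of $W^+$. By convexity,
\[
\Sigma^-=\E\binom{|A'|}k\geq\binom{p^t|A|}k\geq2\binom{z_0}k
\qquad\text{and}\qquad
\Sigma=\E\binom{|A''|}k\geq\E\binom{p^t|A'|}k.
\]
Now~\eqref{eq:binom} gives $\Sigma\geq\frac14p^{tk}\Sigma^->0$, and by symmetry $\Sigma\geq\frac14p^{tk}\Sigma^+$. If every $U$ had $\min\{d^-(U),d^+(U)\}<(1-\epsilon)p^k$, we would get
$\Sigma\leq(1-\epsilon)^tp^{tk}(\Sigma^-+\Sigma^+)\leq8\e^{-3}\Sigma<\Sigma$.
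\end{proof}

\section{Blow-ups of oriented trees}\label{sec:blowup}

Root $F$ so that its height is $h$. Let $n_g$ be the number of vertices at depth $g$, let $n_g^+$ be the number of those dominated by their parent, and put $n_g^-=n_g-n_g^+$. We embed each depth in its own layer.

\begin{lemma}\label{lem:embedlayers}
Let $\epsilon,c,p$ be as in Lemma~\ref{lem:KST}, and let $V_0,\dots,V_h$ be pairwise disjoint layers in $T$. Suppose that every vertex of $V_{g-1}$ is $p$-attached to $V_g$ for $1\leq g\leq h$, and that $(1-\epsilon)p^k|V_g^\pm|\geq kn_g^\pm+ck^2$ for all $g$. Then $T$ contains $F[k]$.
\end{lemma}
\begin{proof}
We choose the sets $U_y$ by increasing depth, so that $U_y$ is $(1-\epsilon)p^k$-attached to $V_{g+1}$ whenever $y$ has depth $g<h$. Let $y$ have depth $g$. If $y$ is dominated by its parent $x$, let $A$ be the set of unused common out-neighbours of $U_x$ in $V_g^+$. If $y$ dominates its parent $x$, take instead the unused common in-neighbours of $U_x$ in $V_g^-$. For the root, take $A=V_0^-$. In each case $|A|\geq ck^2$. Choose $U_y\subseteq A$ by Lemma~\ref{lem:KST} if $g<h$, and arbitrarily if $g=h$.
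\end{proof}

The layers come from Lemma~\ref{lem:minimax} by random rounding. Given layers $W_t$, numbers $\sigma_t^\pm$, and an interval $J$ of indices, we write $W_J^\pm=\bigcup_{t\in J}W_t^\pm$, $\sigma_J^\pm=\sum_{t\in J}\sigma_t^\pm$, and $\sigma_J=\min\{\sigma_J^-,\sigma_J^+\}$.

\begin{lemma}\label{lem:layers}
Let $\sigma_1^\pm,\dots,\sigma_M^\pm$ be positive reals with sum at most $|V(T)|$, and let $0<\xi\leq\frac14$. There are random pairwise disjoint layers $W_1,\dots,W_M$ such that the following holds for every interval $J\subseteq[M]$ with $\sigma_J\geq2/\xi$.
\begin{enumerate}
\item[(a)] With probability at least $1-4\e^{-\xi^2\sigma_J/48}$, we have $|W_J^\pm|\geq(1-\xi)\sigma_J^\pm$ for both signs.
\item[(b)] For $t<\min J$, the expected number of vertices of $W_t$ that are not $(\frac12-\xi)$-attached to $W_J$ is at most $4(\sigma_t^-+\sigma_t^+)\e^{-\xi^2\sigma_J/48}$.
\end{enumerate}
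\end{lemma}
\begin{proof}
Give every vertex capacity $1$. For $t=M,M-1,\dots,1$, apply Lemma~\ref{lem:minimax} to the remaining capacities to get $w_t^+$ of total weight $\sigma_t^+$, and subtract it from the capacities. Then do the same in the reverse of $T$ to get $w_t^-$ of total weight $\sigma_t^-$. Independently for each vertex $x$, put $x$ in at most one of the sets $W_t^\pm$, choosing $W_t^\pm$ with probability $w_t^\pm(x)$. Chernoff's bound gives (a).

For (b), condition on $x$ belonging to $W_t$. This has positive probability only if $x$ had capacity left after every $w_j^\pm$ with $j\in J$ was subtracted. So $w_j^+(N^+(x))\geq w_j^+(N^-(x))$ for all $j\in J$. Hence the expected out-degree of $x$ into $W_J^+$ is at least $(\sigma_J^+-1)/2$, while $\E|W_J^+|\leq\sigma_J^+$. By Chernoff's bound, with probability at least $1-2\e^{-\xi^2\sigma_J/48}$, this out-degree is at least $(1-\xi)\sigma_J^+/2$ and $|W_J^+|\leq(1+\xi)\sigma_J^+$. Their ratio is then at least $\frac12-\xi$. The same argument applies to $W_J^-$, and summing over $x$ gives (b).
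\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We may assume $h\geq1$. For $0<\epsilon\leq\frac14$, put $c=c(\epsilon)$, $\xi=\epsilon/k$, and $p=\frac12-\xi$. Note that $p^k\geq(1-2\epsilon)2^{-k}$.

We start with (ii). Apply Lemma~\ref{lem:layers} with $M=h+1$ and
\[
\sigma_{g+1}^\pm=(1-2\epsilon)^{-3}2^k(kn_g^\pm+ck^2)+100\xi^{-2}\ln n\qquad(0\leq g\leq h).
\]
These numbers sum to $(1-2\epsilon)^{-3}2^kkn+o(n)$. By (a) and (b) for singletons $J$, the layers $V_g=W_{g+1}$ satisfy the hypotheses of Lemma~\ref{lem:embedlayers} with probability $1-O(1/n)$. As $\epsilon$ is arbitrary, (ii) follows.

For (i), we cannot afford a union bound over all layers, so we enlarge a layer whenever the rounding fails. Take $\epsilon=\frac14$, $M=\lceil3n/k\rceil+6(h+1)$, and $\sigma_t^\pm=\sigma=C_12^kk^2$ for all $t$, where $C_1$ is a large absolute constant. Let $T$ have at least $2M\sigma=O(2^kk(n+kh))$ vertices.

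For integers $b\geq0$ and $j\geq1$, put $J=\{b+1,\dots,b+j\}$. Call $(b,j)$ {\bf bad} if $b+j\leq M$ and either $\min\{|W_J^-|,|W_J^+|\}<j\sigma/2$, or some vertex of a layer $W_t$ with $b-2j<t\leq b$ is not $p$-attached to $W_J$. This has probability at most
\[
(4+16j\sigma)\e^{-j\sigma/(768k^2)}\leq10^{-j}.
\]
So we can fix an outcome with at most $M/9$ bad pairs.

Put $b_0=j_{-1}=0$. For $g=0,\dots,h$, let $j_g$ be the least integer $j\geq\lceil n_g/k\rceil+\lceil j_{g-1}/2\rceil$ such that $(b_g,j)$ is not bad, and put $b_{g+1}=b_g+j_g$. Each bad pair is skipped at most once, so
\[
b_{h+1}=\sum_{g=0}^hj_g\leq\frac nk+2(h+1)+\frac{b_{h+1}}2+\frac M9.
\]
Hence $b_{h+1}\leq M$. Let $V_g=W_{\{b_g+1,\dots,b_{g+1}\}}$. Since $j_{g-1}\leq2j_g$, every vertex of $V_{g-1}$ is $p$-attached to $V_g$. Moreover $(1-\epsilon)p^k|V_g^\pm|\geq\frac3{16}C_1k^2j_g\geq kn_g+ck^2$, because $j_g\geq\max\{1,n_g/k\}$. Lemma~\ref{lem:embedlayers} completes the proof.
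\end{proof}

\section{Extensions of oriented trees}\label{sec:extension}

In this section, $D$ is a $k$-extension of an oriented forest $F$ of order $n$, where $k,n\geq1$. Fix an ordering of $D$ in which all arcs go forward. The $k$ added vertices cut $V(F)$ into consecutive sets $Y_0,\dots,Y_k$, of sizes $n_0,\dots,n_k$. Given $v\in\cT_s$ and $i<j$, two vertices $x\in X_i(v)$ and $x'\in X_j(v)$ are {\bf compatible} if $x\to x'$.

\subsection{A single-exponential bound}

The first lemma is essentially the embedding step of~\cite{source}.

\begin{lemma}\label{lem:core}
Let $v\in\cT_k$, and let $Z_i\subseteq X_i(v)$ have size at least $3n_i$ for $0\leq i\leq k$. Suppose that, for all $i\neq j$, every vertex of $Z_j$ is compatible with at least $3n_i$ vertices of $Z_i$. Then $T$ contains $D$.
\end{lemma}
\begin{proof}
Map the added vertices to $v_1,\dots,v_k$. It remains to embed $F$ with each $Y_i$ inside $Z_i$. As $F$ is a forest, the components of the forests $F\ind{Y_i}$ can be ordered so that each is joined to the earlier ones by at most one arc. Embed them in this order. For a component $P$ of $F\ind{Y_i}$, consider the unused vertices of $Z_i$ that are compatible with the image of the earlier end of that arc, if there is one. There are at least $3n_i-(n_i-|V(P)|)\geq3|V(P)|$ of them, so they contain $P$ by Theorem~\ref{thm:ES}.
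\end{proof}

\begin{lemma}\label{lem:2k}
If $t_s\geq3nt_{s-1}>0$ for some $s\geq2k+1$, then $T$ contains $D$.
\end{lemma}
\begin{proof}
Start with the family $\cT_s$. Suppose that, for some $0\leq i\leq k$, some member of $\cT_{s-1}$ extends to a member of the current family by insertion at position $2i+1$ in at least one but fewer than $3n_i$ ways. Then delete all these extensions, and repeat. Fewer than $\sum_i3n_it_{s-1}\leq t_s$ sequences are deleted, so some $u$ survives.

Consider the survivors that agree with $u$ outside the positions $1,3,\dots,2k+1$, and let $Z_i$ be the set of their entries at position $2i+1$. In each such sequence, that entry can be chosen in at least $3n_i$ ways without changing the others. So Lemma~\ref{lem:core} applies with $v=(u_2,u_4,\dots,u_{2k})$.
\end{proof}

\begin{proposition}\label{prop:explicit}
We have $\unvd(D)\leq4^k(3n+1)$. If $F$ has no arcs, then $\unvd(D)\leq2^kn$.
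\end{proposition}
\begin{proof}
The first bound follows from Lemmas~\ref{lem:ratio} and~\ref{lem:2k} with $s=2k+1$. If $|V(T)|=2^kn$, then Lemma~\ref{lem:ratio} gives $t_k>(2n-1)t_{k-1}$. By Lemma~\ref{lem:smallgap}, at most $(2n-1)t_{k-1}$ sequences $v\in\cT_k$ have $|X_i(v)|<n_i$ for some $i$. Any other $v$ gives a copy of $D$ when $F$ has no arcs.
\end{proof}

\subsection{Nearly transitive subtournaments}

To reach the base $2$, we apply Lemma~\ref{lem:core} to a subsequence of a sequence of length $(1+o(1))k$. The difficulty is that discarding vertices with few compatible neighbours may create new such vertices. We show that this can be controlled unless $T$ has a large nearly transitive subtournament, a case that we settle first.

A tournament of order $M$ is {\bf $\eta$-transitive} if it has an ordering with at most $\eta M^2$ backward arcs.

\begin{theorem}[Erd\H{o}s and Szemer\'edi~\cite{ESz}]\label{thm:ESz}
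For every $\lambda$ there is $\eta\in(0,1)$ such that, for large $M$, every graph with $M$ vertices and at most $2\eta M^2$ edges has a clique or an independent set of size at least $\lambda\log_2M$.
\end{theorem}

\begin{lemma}\label{lem:neartrans}
For every $\gamma>0$ there is $\eta\in(0,1)$ such that, if $k$ is large enough in terms of $\gamma$, every $\eta$-transitive tournament of order $M\geq2^{\gamma k}n$ contains $D$.
\end{lemma}
\begin{proof}
Take $\eta$ from Theorem~\ref{thm:ESz} with $\lambda=13/\gamma$, and put $M_0=\lfloor2^{\gamma k/3}\rfloor$. At least half of the $M_0$-sets span at most $2\eta M_0^2$ backward arcs. Cliques and independent sets of the graph of backward arcs are transitive, so each of these sets contains a member of $\cT_{4k}$. Therefore $t_{4k}\geq\frac12\binom M{4k}/\binom{M_0}{4k}\geq\frac12(M/M_0)^{4k}$. Since $t_{2k}\leq M^{2k}$, some $s$ with $2k<s\leq4k$ satisfies $t_s/t_{s-1}\geq M/(2M_0^2)\geq3n$. Now apply Lemma~\ref{lem:2k}.
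\end{proof}

We need the triangle removal lemma in its tripartite form.

\begin{theorem}[Ruzsa and Szemer\'edi~\cite{RS}; see~\cite{Tao}]\label{thm:removal}
For every $\theta>0$ there is $c>0$ such that every tripartite graph with parts $V_1,V_2,V_3$ and fewer than $c|V_1||V_2||V_3|$ triangles can be made triangle-free by deleting at most $\theta|V_i||V_j|$ edges between each two parts $V_i,V_j$.
\end{theorem}

For an arc $ab$ and a set $S$, put $d_S(a,b)=|S\cap N^+(a)\cap N^-(b)|$. Given integers $m_0\leq m_1$, define
\[
\omega(d)=\frac1{\max\{d,m_0\}}\ \text{ if }d<m_1,\qquad\omega(d)=0\ \text{ otherwise.}
\]

\begin{lemma}\label{lem:heavy}
For all $\epsilon,\eta\in(0,1)$ there is an integer $K$ with the following property. Let $m_*,m_0,m_1$ be positive integers with $Km_*\leq m_0\leq m_1$. Let $G$ be a tournament of order $g\geq Km_1$ with no $\eta$-transitive subtournament of order at least $m_*$. Let $\cS$ be a nonempty finite family of subsets of $V(G)$, with repetitions allowed. Call an arc $ab$ {\bf heavy} if
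\[
\sum_{S\in\cS:\ a,b\in S}\omega(d_S(a,b))\geq\frac{\epsilon|\cS|}g.
\]
Then $G$ has at most $\epsilon g^2$ heavy arcs.
\end{lemma}
\begin{proof}
Put $q=\lceil1/\eta\rceil$ and $K_0=q(q+1)$. A {\bf chain} is a sequence of disjoint sets $B_1,\dots,B_q$, each of size at least $m_*$, with at most $\eta|B_i||B_j|$ arcs from $B_j$ to $B_i$ whenever $i<j$. There is no chain in $G$. Indeed, random $m_*$-subsets of the $B_i$, listed in order, would span on average at most $qm_*^2/2+\eta(qm_*)^2/2\leq\eta(qm_*)^2$ backward arcs.

\begin{claim}\label{cl:bounded}
Every subtournament $H$ of $G$ satisfies $\sum_{b\in V(H)}\omega(d_H^-(b))\leq K_0$, and likewise for out-degrees.
\end{claim}
\begin{proofclaim}
Suppose not, and list $V(H)$ by increasing in-degree. Each term is at most $1$, so an initial segment splits into consecutive sets $B_1,\dots,B_q$, each contributing between $q$ and $q+1$ to the sum. Then $|B_j|\geq q\max\{m_0,\min_{b\in B_j}d_H^-(b)\}$. Thus every vertex of an earlier set has at most $|B_j|/q$ in-neighbours in $B_j$, and we have a chain. The statement for out-degrees follows by reversing all arcs.
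\end{proofclaim}

Suppose that there are more than $\epsilon g^2$ heavy arcs. Give each triple $(a,b,S)$ with $ab$ heavy and $a,b\in S$ a weight at most $\omega(d_S(a,b))$, so that the triples on each heavy arc have total weight exactly $\epsilon|\cS|/g$. All other triples have weight $0$. By Claim~\ref{cl:bounded}, applied to $G\ind{S\cap N^+(a)}$ and $G\ind{S\cap N^-(b)}$, each pair $(a,S)$ and each pair $(b,S)$ carries weight at most $K_0$. Let $U_0$ be the set of heads of at least $\epsilon g/2$ heavy arcs. Then $|U_0|\geq\epsilon g/2$.

\begin{claim}\label{cl:step}
For every $\alpha>0$ there is $\alpha'>0$, depending only on $\alpha,\epsilon,\eta$, such that the following holds if $K$ is large enough in terms of $\alpha,\epsilon,\eta$. Every $U\subseteq U_0$ with $|U|\geq\alpha g$ contains disjoint sets $B$ and $U'$ such that $|B|\geq m_*$, $|U'|\geq\alpha'g$, and each vertex of $U'$ has at most $\eta|B|$ out-neighbours in $B$.
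\end{claim}
\begin{proofclaim}
Put $\beta=\alpha\epsilon^2/2$. The triples with $b\in U$ have total weight at least $\beta g|\cS|$. For $a\in S$, let
\[
B(a,S)=\{b\in U\cap S\cap N^+(a)\mid d_S(a,b)<m_1\}.
\]
This set has size at most $2m_1$. Form a tripartite graph on disjoint copies of $V(G)$, $U$, and $\cS$. Join $a\in V(G)$ to $b\in U$ if $a\to b$; join $b$ to $S$ if $b\in S$; and join $a$ to $S$ if $a\in S$ and $|B(a,S)|\geq m_*$.

A triple of positive weight with $b\in U$ has $b\in B(a,S)$, so it is a triangle unless $|B(a,S)|<m_*$. The exceptions weigh at most $g|\cS|m_*/m_0\leq\beta g|\cS|/2$ in total. Deleting a proportion $\theta=\beta/(7K_0)$ of the pairs between each two parts destroys weight at most $3K_0\theta g|\cS|<\beta g|\cS|/2$, so it leaves a triangle. By Theorem~\ref{thm:removal}, there are at least $cg|U||\cS|$ triangles, where $c=c(\theta)>0$. Hence some edge $aS$ lies in at least $c\alpha g$ triangles.

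Put $B=B(a,S)$ and $W=U\cap S\cap N^+(a)$, so that $|B|\geq m_*$ and $|W|\geq c\alpha g$. Each vertex of $B$ has fewer than $m_1$ in-neighbours in $W$. So at most $m_1/\eta$ vertices of $W$ have more than $\eta|B|$ out-neighbours in $B$. Remove them and $B$ from $W$ to obtain $U'$. Then $|U'|\geq c\alpha g-(2+1/\eta)g/K\geq c\alpha g/2$.
\end{proofclaim}

Apply Claim~\ref{cl:step} $q$ times, first to $U_0$ and then each time to the set $U'$ just obtained. We choose $K$ large enough for all $q$ applications. The resulting sets $B$ form a chain, a contradiction.
\end{proof}

\subsection{The optimal exponent}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $0<\gamma\leq\frac14$ and $\delta=\gamma^2/20$. Take $\eta$ from Lemma~\ref{lem:neartrans}, and $K$ from Lemma~\ref{lem:heavy} with $\epsilon=\delta^2$. Let $k$ be large in terms of these constants, and put
\[
s=\lceil(1+2\gamma)k\rceil,\quad L=\lceil\gamma k\rceil,\quad m_*=2^Ln,\quad m_0=2^{2L}n,\quad m_1=2^{3L}n.
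\]
We show that every tournament $T$ of order $2^{s+4L}n\leq2^{(1+7\gamma)k}n$ contains $D$. This suffices, as $\gamma$ is arbitrary. By Lemma~\ref{lem:ratio}, $t_s\geq2^Lm_1t_{s-1}>0$. By Lemma~\ref{lem:neartrans}, we may assume that $T$ has no $\eta$-transitive subtournament of order at least $m_*$.

Let $v\in\cT_s$ and $1\leq j\leq s-1$. For $x\in\bigcup_{i\neq j}X_i(v)$, let $d_j(x)$ be the number of vertices of $X_j(v)$ compatible with $x$. Put $\sigma_j(v)=\sum_x\omega(d_j(x))$, summing over all these $x$. Call $j$ {\bf good} for $v$ if $|X_j(v)|\geq Km_1$ and $\sigma_j(v)\leq\delta s$.

\begin{claim}\label{cl:good}
Each $j\in[s-1]$ is good for a uniformly random $v\in\cT_s$ with probability at least $1-3\delta$.
\end{claim}
\begin{proofclaim}
Obtain $w\in\cT_{s-2}$ from $v$ by deleting $a=v_j$ and $b=v_{j+1}$. Let $G=T\ind{X_{j-1}(w)}$ and $g=|V(G)|$. Given $w$, the arc $ab$ is uniform among the arcs of $G$. Let $\cS$ have a member $N^+(x)\cap V(G)$ for each $x\in\bigcup_{i\leq j-1}X_i(w)$, and a member $N^-(x)\cap V(G)$ for each $x\in\bigcup_{i\geq j-1}X_i(w)$. The members containing $a$ and $b$ correspond to the vertices $x\in\bigcup_{i\neq j}X_i(v)$, and under this correspondence $d_S(a,b)=d_j(x)$. So $\sigma_j(v)$ is the sum in Lemma~\ref{lem:heavy}. We exclude three events.

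First, $|X_j(v)|<Km_1$ has probability at most $2K2^{-L}$ by Lemma~\ref{lem:smallgap}. Outside this event, $g\geq Km_1$.

Second, by Lemma~\ref{lem:heavy}, the probability that $g\geq Km_1$ and $ab$ is heavy is at most $4\delta^2$.

Third, \eqref{eq:gaps} gives $\sum_w|X_i(w)|^2=2t_s+t_{s-1}\leq3t_s$ for every $i$. As $|\cS|$ is a sum of $s$ gap sizes, the Cauchy--Schwarz inequality yields
\[
\E\frac{|\cS|}g\leq\frac1{2t_s}\sum_wg|\cS|\leq2s.
\]
So $|\cS|/g>s/\delta$ has probability at most $2\delta$.

These three probabilities sum to at most $3\delta$. If none of the events occurs, then $\sigma_j(v)<\delta^2|\cS|/g\leq\delta s$, and $j$ is good.
\end{proofclaim}

Fix $v$ with at least $(1-3\delta)(s-1)$ good indices. For $m\in\{m_0,2m_0,\dots,2^Lm_0\}$, let $B_m$ be the set of vertices $x$ such that $d_j(x)$ is defined and less than $m$ for some good $j$. For each $d$, the sum of $1/m$ over these values of $m$ with $m>d$ is at most $2\omega(d)$. Hence
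\[
\sum_m\frac{|B_m|}m\leq2\sum_{j\text{ good}}\sigma_j(v)\leq2\delta s^2,
\]
and we can fix $m$ with $|B_m|\leq2\delta s^2m/L$. The number of gaps containing more than $m/2$ vertices of $B_m$ is at most $4\delta s^2/L\leq16\delta(s-1)/\gamma$. Since $3\delta+16\delta/\gamma\leq\gamma$, at least $(1-\gamma)(s-1)\geq k+1$ good indices $j$ satisfy $|X_j(v)\cap B_m|\leq m/2$.

Choose such indices $j_0<\dots<j_k$, and put $Z_i=X_{j_i}(v)\setminus B_m$. Then $Z_i$ lies in the $i$-th gap of $(v_{j_1},\dots,v_{j_k})$ and has at least $m/2\geq3n$ vertices. Each of its vertices is compatible with at least $m/2$ vertices of every other $Z_{i'}$. Lemma~\ref{lem:core} gives a copy of $D$.
\end{proof}

\section{Extensions of linearly unavoidable digraphs}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. All arcs of $H$ go from a set $A$ to a set $B$, and $D$ is obtained by adding a vertex that is dominated by $A$ and dominates $B$. The digraph $H$ is a sparse random sample from the product of all the reduced digraphs that the regularity lemma can produce. Each tournament of order $30|V(H)|$ then contains $H$, through the projection onto its own reduced digraph. The tournament avoiding $D$ is a blow-up of a random tournament, as in the lower bounds of~\cite{GRR,FHW}. The main work is to show that the product has no well-spread homomorphism to the bipartite graph between the in- and out-neighbourhood of a vertex.

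\subsection{Random arcs in almost-tournaments}

An {\bf $\epsilon$-tournament} is an oriented graph of order $m\geq1$ in which every vertex has at least $(1-\epsilon)m$ neighbours. Note that $m\geq1/\epsilon$, and that every set $W$ spans at least $|W|(|W|-\epsilon m)/2$ arcs. In this section $\delta=10^{-4}$.

We use Cheeger's inequality~\cite{SJ}. The volume of a vertex set in a graph is the sum of its degrees. If every cut has at least $\Phi$ times as many edges as the smaller of the volumes of its two sides, then the second eigenvalue of the simple random walk is at most $1-\Phi^2/2$.

\begin{lemma}\label{lem:gap}
There is an absolute constant $\rho<1$ such that every $\delta^3$-tournament $Q$ of order $m$ has vertex sets $X,Y$ with $|X\cap Y|\geq0.9m$ and the following properties.
\begin{enumerate}
\item[(a)] There are at least $m^2/4$ arcs from $X$ to $Y$. Every vertex of $X$ is the tail, and every vertex of $Y$ is the head, of at least $\delta m$ of them.
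\item[(b)] If $xy$ is a uniformly random arc from $X$ to $Y$, then $|\Cov(\phi(x),\psi(y))|\leq\rho\sqrt{\Var\phi(x)\Var\psi(y)}$ for all real functions $\phi,\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi=\delta^3$. Start with $X=Y=V(Q)$. Repeatedly delete from $X$ a vertex with fewer than $\delta m$ out-neighbours in $Y$, or from $Y$ a vertex with fewer than $\delta m$ in-neighbours in $X$. At most $2\delta m^2$ arcs are lost, which gives (a). All arcs inside $V(Q)\setminus X$ are lost, so this set has size at most $(2\sqrt\delta+\xi)m$, and likewise for $Y$. Thus $|X\cap Y|\geq0.95m$.

View the arcs from $X$ to $Y$ as a bipartite graph on disjoint copies of $X$ and $Y$. The best constant in (b) is the second eigenvalue of its random walk, so it suffices to verify the hypothesis of Cheeger's inequality with $\Phi=\xi^2$. Consider a cut with sides $X_1\sqcup Y_1$ and $X_2\sqcup Y_2$. If one side has at most $\delta m/2$ vertices, then at least half of the edges at each of its vertices are in the cut. So let both sides be larger. The total volume is at most $m^2$, so we may suppose for a contradiction that the cut has fewer than $\xi^2m^2$ edges.

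All arcs inside $X_1\cap Y_2$ or inside $X_2\cap Y_1$ are in the cut, so these sets have size at most $2\xi m$. By symmetry, we may assume that $V_1=X_1\cap Y_1$ has size at least $0.45m$. Each vertex of $X_2\cap Y_2$ has at least $0.4m$ neighbours in $V_1$, and each vertex of $X_2\setminus Y$ has at least $0.4m$ out-neighbours in $V_1$. All the corresponding arcs are in the cut, so $|X_2|\leq2.5\xi^2m+2\xi m\leq3\xi m$. Then $|Y_2|\geq\delta m/4$, and each vertex of $Y_2$ has at least $\delta m/2$ in-neighbours in $X_1$. The cut therefore has at least $\delta^2m^2/8$ edges, a contradiction.
\end{proof}

Fix such sets $X,Y$ for each $\delta^3$-tournament. By (a), the random tail takes each value in $X$ with probability between $\delta/m$ and $4/m$, and likewise for the head and $Y$.

Given a finite family $(Q_i)_{i\in I}$ of $\delta^3$-tournaments, choose independently a random arc $x_iy_i$ in each $Q_i$, as in (b). Put $\bx=(x_i)_{i\in I}$ and $\by=(y_i)_{i\in I}$, and write $\bx_S,\by_S$ for their restrictions to $S\subseteq I$. The next proof follows that of Bonami's lemma; see~\cite[Chapters 9 and 10]{OD}.

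\begin{lemma}\label{lem:product}
The inequality of Lemma~\ref{lem:gap}(b) holds for functions of $\bx$ and $\by$. Moreover, there is an absolute constant $\kappa\in(0,1)$ such that $\E[\Pr(E\mid\by)^2]\leq\Pr(E)^{1+\kappa}$ for every event $E$ determined by $\bx$. The same holds with $\bx$ and $\by$ exchanged.
\end{lemma}
\begin{proof}
Let $P_i$ be the operator $\phi\mapsto\E[\E[\phi(x_i)\mid y_i]\mid x_i]$, and let $P=\bigotimes_iP_i$. Each $P_i$ is self-adjoint and positive semidefinite, and its eigenvalues on mean-zero functions are at most $\rho^2$. The eigenvalues of $P$ are products of those of the $P_i$, which gives the first statement.

By Lemma~\ref{lem:gap}(a), $\|P_i\phi\|_\infty\leq\delta^{-2}\|\phi\|_1$. So there is an absolute integer $d\geq1$ such that $u=P_i^d\phi$ satisfies $\|u\|_\infty\leq\frac12\|\phi\|_2$ whenever $\E\phi=0$. For every real $a$,
\[
\E(a+u)^4\leq a^4+8a^2\E u^2+3\E u^4\leq(a^2+\|\phi\|_2^2)^2.
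\]
Thus $P_i^d$ is a contraction from $L^2$ to $L^4$. By Minkowski's inequality, applied one coordinate at a time, so is $P^d$. With $w=\Pr(E)$, H\"older's inequality gives $\ind{1_E,P^d1_E}\leq w^{5/4}$. Jensen's inequality, applied to the spectral decomposition of $1_E$, then gives
$\E[\Pr(E\mid\by)^2]=\ind{1_E,P1_E}\leq w^{1+1/(4d)}$.
\end{proof}

\subsection{Homomorphisms from the product}

A bipartite graph is {\bf $\ell$-sparse} if there are no distinct vertices $a_1,\dots,a_\ell$ on its first side and $b_1,\dots,b_\ell$ on its second side such that, for all $i\neq j$, at least one of $a_ib_j$ and $a_jb_i$ is an edge. In particular it contains no $K_{\ell,\ell}$. The {\bf collision probability} of a random variable $\alpha$ is $\sum_a\Pr(\alpha=a)^2$.

The next proof isolates one decisive coordinate, in the manner of the ultrafilter proof of Arrow's theorem~\cite{KS}.

\begin{lemma}\label{lem:key}
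Let $R$ be larger than a suitable absolute constant, and put $\ell=\lceil11\log_2R\rceil$. Let $\Gamma$ be an $\ell$-sparse bipartite graph, and let every $Q_i$ be a $(1/R)$-tournament. Let $\alpha=f(\bx)$ and $\beta=g(\by)$ take values in the first and second side of $\Gamma$, each with collision probability at most $R^{-1/2}$. Then $\Pr(\alpha\beta\notin E(\Gamma))>1/R$.
\end{lemma}
\begin{proof}
Suppose not. Call an event {\bf rare} if its probability is $O(1/\ell)$. All implied constants below are absolute; in particular they do not depend on $I$ or on its subsets.

For $S\subseteq I$, put $\bar S=I\setminus S$. Let $p_S$ be the conditional probability, given $\by$ and $\bx_{\bar S}$, of the value actually taken by $\alpha$. This random variable depends only on $\bx$ and $\by_S$. Symmetrically, let $q_S$ be the conditional probability, given $\bx$ and $\by_{\bar S}$, of the value taken by $\beta$. Put $\theta=\ell^{-4}$.

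By Lemma~\ref{lem:product} and concavity, $\E p_I\leq\sum_a\Pr(\alpha=a)^{1+\kappa}\leq R^{-\kappa/2}$, and similarly for $q_I$. Hence
\begin{equation}\label{eq:full}
\text{the events }p_I\geq\ell^{-14}\text{ and }q_I\geq\ell^{-14}\text{ are rare.}
\end{equation}

\begin{claim}\label{cl:mult}
For disjoint $S,S'\subseteq I$, the event $p_{S\cup S'}<p_Sp_{S'}/\ell$ is rare. The same holds for $q$.
\end{claim}
\begin{proofclaim}
Condition on $\by$ and on $\bx$ outside $S\cup S'$. Then $\bx_S$ and $\bx_{S'}$ are independent. Summing over the values $a$ of positive conditional probability,
\[
\E\frac{p_Sp_{S'}}{p_{S\cup S'}}\leq\sum_a\frac{\E[\Pr(\alpha=a\mid\bx_{S'})\Pr(\alpha=a\mid\bx_S)]}{\Pr(\alpha=a)}=\sum_a\Pr(\alpha=a)=1.
\]
The claim follows from Markov's inequality.
\end{proofclaim}

\begin{claim}\label{cl:biclique}
For every $S\subseteq I$, the event $E=\{p_S<\theta\text{ and }q_{\bar S}<\theta\}$ is rare.
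\end{claim}
\begin{proofclaim}
Condition on $\mathcal C=(\bx_{\bar S},\by_S)$. Then $\alpha$ and $\beta$ are independent, and $E$ says that both take values of probability less than $\theta$. Suppose that $\Pr(E\mid\mathcal C)\geq1/\ell$. Given $\mathcal C$ and $E$, the variables $\alpha,\beta$ are still independent, and each takes any given value with probability at most $\ell^{-3}$. Take $\ell$ independent samples of each. With probability at least $\frac12$ they are all distinct, and then some pair is non-adjacent because $\Gamma$ contains no $K_{\ell,\ell}$. So $\Pr(\alpha\beta\notin E(\Gamma)\mid\mathcal C,E)\geq1/(2\ell^2)$. Averaging over $\mathcal C$ gives $\Pr(E)\leq1/\ell+2\ell^2/R$.
\end{proofclaim}

Call $S$ {\bf negligible} if $\Pr(p_S\geq\theta)>\frac12$.

\begin{claim}\label{cl:zeroone}
For every $S\subseteq I$, one of $S$ and $\bar S$ is negligible. If $S$ is negligible, then outside a rare event we have $p_S,q_S\geq\theta$ and $p_{\bar S},q_{\bar S}<\theta$.
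\end{claim}
\begin{proofclaim}
Consider the events
\[
E_1=\{p_S\geq\theta\},\quad E_2=\{p_{\bar S}<\theta\},\quad E_3=\{q_S\geq\theta\},\quad E_4=\{q_{\bar S}<\theta\}.
\]
Outside a rare event, $E_1$ implies $E_2$ and $E_3$ implies $E_4$, by~\eqref{eq:full} and Claim~\ref{cl:mult}. Likewise $E_2$ implies $E_3$ and $E_4$ implies $E_1$, by Claim~\ref{cl:biclique}. So the four events coincide outside a rare event.

Given $\bx$, the events $E_1$ and $E_2$ are independent. Hence they disagree with conditional probability at least $\min\{\pi,1-\pi\}$, where $\pi=\Pr(E_1\mid\bx)$. So, outside a rare event, the indicator of $E_1$ equals the indicator $\phi(\bx)$ of $\{\pi>\frac12\}$. In the same way, the indicator of $E_3$ equals some $\{0,1\}$-valued $\psi(\by)$ outside a rare event. By Lemma~\ref{lem:product},
\[
(1-\rho)\Var\phi(\bx)\leq\E(\phi(\bx)-\psi(\by))^2=O(1/\ell).
\]
Thus either all four events are rare, or all four complements are rare. This proves the claim.
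\end{proofclaim}

The empty set is negligible, since $p_\emptyset=1$, and $I$ is not, by~\eqref{eq:full}. Moreover, $I$ cannot be partitioned into three negligible sets. Otherwise Claims~\ref{cl:mult} and~\ref{cl:zeroone} would give $p_I\geq\theta^3/\ell^2=\ell^{-14}$ outside a rare event, contrary to~\eqref{eq:full}. Let $S$ be a maximal negligible set and let $i\notin S$. Then $I\setminus(S\cup\{i\})$ is negligible, so $\{i\}$ is not, and hence $I\setminus\{i\}$ is. By Claim~\ref{cl:zeroone}, we have $p_{\{i\}},q_{\{i\}}<\theta$ outside a rare event.

Let $\mathcal C$ consist of all the arcs $x_jy_j$ with $j\neq i$. Let $p^*$ and $q^*$ be the conditional probabilities, given $\mathcal C$, of the values taken by $\alpha$ and $\beta$. Summing over the values of $\alpha$ shows that $\E[p^*/p_{\{i\}}\mid\mathcal C,y_i]\leq1$. So the event $p^*\geq\ell^{-3}$ is rare, and similarly for $q^*$. By Markov's inequality, we can fix $\mathcal C$ so that
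\[
\Pr(\max\{p^*,q^*\}\geq\ell^{-3}\mid\mathcal C)\leq\delta/4\qquad\text{and}\qquad\Pr(\alpha\beta\notin E(\Gamma)\mid\mathcal C)\leq3/R.
\]
Now $\alpha=f'(x_i)$ and $\beta=g'(y_i)$ for some functions $f',g'$. Let $m,X,Y$ refer to $Q_i$. Each vertex of $X\cap Y$ is the value of $x_i$, and of $y_i$, with probability at least $\delta/m$. So there is $Z\subseteq X\cap Y$ with $|Z|\geq0.4m$ on which $f'$ and $g'$ take each value at most $m/(\delta\ell^3)$ times. Also, at most $3m^2/R$ arcs $zz'$ inside $Z$ have $f'(z)g'(z')\notin E(\Gamma)$.

Choose $z_1,\dots,z_\ell\in Z$ uniformly and independently. With probability $1-O(\ell^{-3})$, a given pair of them has distinct images under $f'$ and under $g'$, and forms an arc $zz'$ of $Q_i$ with $f'(z)g'(z')\in E(\Gamma)$. With positive probability this holds for all pairs. Then the vertices $a_j=f'(z_j)$ and $b_j=g'(z_j)$ contradict the $\ell$-sparseness of $\Gamma$.
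\end{proof}

\subsection{The construction}

We use the following form of the regularity lemma for digraphs~\cite{AS}.

\begin{lemma}\label{lem:regularity}
For every $\epsilon>0$ there is $M$ such that the following holds for every tournament of large enough order $N$. For some $m\leq M$, there are disjoint vertex sets $A_1,\dots,A_m,B_1,\dots,B_m$ of a common size $u\geq N/(5m)$, and an $\epsilon$-tournament $Q$ on $[m]$, with this property: if $ij$ is an arc of $Q$ and $W\subseteq B_j$ has size at least $\epsilon u$, then all but at most $\epsilon u$ vertices of $A_i$ dominate at least $|W|/3$ vertices of $W$.
\end{lemma}

To derive it, take an $\epsilon'$-regular partition with at least $1/\epsilon'$ parts, where $\epsilon'$ is much smaller than $\epsilon$. Discard the parts that form irregular pairs with more than a proportion $\sqrt{\epsilon'}$ of the others. Orient each remaining regular pair in a direction of density at least $\frac12$, and split each part into two halves.

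\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We may assume $C\geq1$. Choose $R$ large enough for Lemma~\ref{lem:key}, with $R^{1/2}\geq4(3C+1)$. Put
\[
\ell=\lceil11\log_2R\rceil,\qquad\eta=\frac1{4R},\qquad d=\left\lceil\frac{48\ln R}\eta\right\rceil,\qquad\Delta=\left\lceil\frac{8d}\eta\right\rceil.
\]
Next choose $\epsilon\leq\eta$ small enough in terms of $\Delta$, and take $M$ from Lemma~\ref{lem:regularity}. Let $(Q_i)_{i\in I}$ list all $\epsilon$-tournaments on $[m]$ with $m\leq M$. Finally, let $n$ be a large multiple of the denominators in the distributions of $\bx$ and $\by$.

In a random tournament of order $R$, consider sequences of distinct vertices $a_1,\dots,a_{\ell-2},b_1,\dots,b_{\ell-2}$ with $a_i\to b_j$ or $a_j\to b_i$ for all $i\neq j$. Their expected number is at most $R^{2(\ell-2)}(3/4)^{\binom{\ell-2}2}<1$. Fix a tournament $T_0$ of order $R$ with no such sequence. For $z\in V(T_0)$, let $\Gamma_z$ be the bipartite graph whose sides are disjoint copies of $N^-(z)\cup\{z\}$ and $N^+(z)\cup\{z\}$, with $ab$ an edge if $a\to b$ or $a=b=z$. It is $\ell$-sparse, since at most two indices $i$ can have $a_i=z$ or $b_i=z$.

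Let $A$ and $B$ be disjoint sets of size $n$. Label $A$ by values of $\bx$ so that the label of a uniform vertex is distributed as $\bx$. Label $B$ by values of $\by$ in the same way. Define a distribution $\lambda$ on $A\times B$ by sampling $(\bx,\by)$, and then independent uniform vertices with these labels. Both marginals of $\lambda$ are uniform.

\begin{claim}\label{cl:H}
There is a digraph $H$ on $A\cup B$, of maximum degree at most $\Delta$ and with all arcs in the support of $\lambda$, having the following property. If maps $f,g$ from $A,B$ to the two sides of some $\Gamma_z$ send every arc of $H$ to an edge, then $\lambda\{(a,b)\mid f(a)g(b)\notin E(\Gamma_z)\}\leq\eta$.
\end{claim}
\begin{proofclaim}
Take $dn$ independent samples from $\lambda$. There are at most $R^{3n}$ triples $(z,f,g)$. For a triple that fails the stated inequality, Chernoff's bound shows that more than $\eta dn/2$ samples are sent to non-edges, except with probability $\e^{-\eta dn/12}\leq R^{-4n}$. Now delete every sample having an end that lies in more than $\Delta$ samples. By Markov's inequality, each sample is deleted with probability at most $2d/\Delta\leq\eta/4$. So, with probability at least $\frac12$, at most $\eta dn/2$ samples are deleted. Hence for some outcome the remaining samples form a suitable $H$.
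\end{proofclaim}

Let $D$ be obtained from $H$ by adding a vertex $v$ that is dominated by $A$ and dominates $B$. It is acyclic, of order $2n+1$.

\begin{claim}
$\unvd(D)>C(2n+1)$.
\end{claim}
\begin{proofclaim}
Replace each vertex of $T_0$ by a class of $\lceil C(2n+1)/R\rceil\leq3Cn/R$ vertices. Orient the pairs between classes as in $T_0$, and those inside classes arbitrarily. Suppose that this tournament contains $D$, with $v$ in the class of $z$. Recording classes gives maps $f,g$ from $A,B$ to the sides of $\Gamma_z$ that send arcs of $H$ to edges. Each of them takes every value at most $3Cn/R$ times.

For each label in $A$ and each label in $B$, choose independently a uniform representative vertex. Let $\alpha$ be the image under $f$ of the representative of $\bx$, and $\beta$ the image under $g$ of the representative of $\by$. Each label has probability at most $4\epsilon\leq1/R$. So, on average over the representatives, $\alpha$ and $\beta$ have collision probability at most $(3C+1)/R$. By Claim~\ref{cl:H}, the average of $\Pr(\alpha\beta\notin E(\Gamma_z))$ is at most $\eta$. By Markov's inequality, for some choice all three quantities are at most four times these bounds. This contradicts Lemma~\ref{lem:key}.
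\end{proofclaim}

It remains to embed $H$ in an arbitrary tournament of order $60n$. We use a random greedy argument, as in the proof of the blow-up lemma~\cite{KSS}. Apply Lemma~\ref{lem:regularity}, so that $u\geq12n/m$. The resulting $Q$ is one of the $Q_i$. The $i$-th coordinates of the labels define a map $\chi\colon A\cup B\to[m]$ that sends arcs of $H$ to arcs of $Q$. It takes each value at most $4n/m\leq u/3$ times on $A$, and likewise on $B$.

We embed the vertices of $A$ one by one. For $b\in B$, let $C_b$ be the set of vertices of $B_{\chi(b)}$ dominated by the images of all in-neighbours of $b$ embedded so far. The image of $a$ is chosen uniformly among the unused vertices of $A_{\chi(a)}$ that dominate at least a third of $C_b$ for each out-neighbour $b$ of $a$. Thus $|C_b|\geq3^{-\Delta}u\geq\epsilon u$ throughout, and each step has at least $u-u/3-\Delta\epsilon u\geq u/2$ choices.

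Fix $j\in[m]$ and $Z\subseteq B_j$ with $|Z|\leq u/3$. Call $a$ {\bf unlucky} for $(j,Z)$ if it has an out-neighbour $b$ with $\chi(b)=j$ such that, when $a$ is embedded, $|C_b\setminus Z|\geq\epsilon u$ and the image of $a$ dominates less than a third of $C_b\setminus Z$. Only a fixed set of at most $\Delta u$ vertices can be unlucky. Given the previous steps, each of them is unlucky with probability at most $2\Delta\epsilon$. By the choice of $\epsilon$, the probability that at least $3^{-\Delta}u/\Delta$ vertices are unlucky is at most
\[
2^{\Delta u}(2\Delta\epsilon)^{3^{-\Delta}u/\Delta}\leq4^{-u}.
\]
There are at most $M2^u$ pairs $(j,Z)$ and $u$ is large, so we can fix an outcome in which this happens for no pair.

Suppose that the final sets $C_b$ have no system of distinct representatives. By Hall's theorem, there are $j\in[m]$ and $B'\subseteq B\cap\chi^{-1}(j)$ such that $Z=\bigcup_{b\in B'}C_b$ satisfies $|Z|<|B'|$. Then $3^{-\Delta}u\leq|Z|<|B'|\leq u/3$. Every $b\in B'$ has an in-neighbour that is unlucky for $(j,Z)$. Otherwise $|C_b\setminus Z|$ would stay at least $3^{-\Delta}\cdot2u/3\geq\epsilon u$, whereas it ends at $0$. So at least $3^{-\Delta}u/\Delta$ vertices are unlucky, a contradiction. The distinct representatives complete the embedding, and $\unvd(H)\leq60n=30|V(H)|$.
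\end{proof}

\end{document}
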